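\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}[1]{{\uparrow}_{#1}}
\newcommand{\dn}[1]{{\downarrow}_{#1}}
\newcommand{\subsu}{\sqsubseteq}
\newcommand{\evord}{\dashrightarrow}
\newcommand{\lquo}{\backslash}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\MN}{\mathsf{MN}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\wt}{\mathsf{wt}}

\title{A Quantitative Myhill-Nerode Theorem\\ for Higher-Dimensional Automata}
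\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative Myhill-Nerode theorem for higher-dimensional automata (HDAs): a language of width $d$ over $\sigma$ letters with $n$ non-empty prefix quotients is recognised by an HDA with at most $2(12d^2)^d\,n\min(n,\sigma^d)$ cells. This is linear in $n$ for a fixed alphabet and width, whereas the construction of Fahrenberg and Ziemia\'nski may produce on the order of $n^{2^{d-1}}$ cells. We also prove matching lower bounds. For fixed $d$ our bound is optimal up to a constant factor for all $n$ and $\sigma$. For all $d$ and $\sigma$ and large $n$, the worst case is $n\cdot\Theta(d^2\sigma)^d$. Finally, we show that the worst case is $2^{\Theta(d)}$ when $n$ is small compared with $2^d$ and $\sigma\ge2$.
\end{abstract}

\section{Introduction}

Higher-dimensional automata (HDAs) are a model of concurrent computation due to Pratt and van Glabbeek \cite{Pratt,Glabbeek}. Besides states and transitions they contain squares, cubes and so on, where a cell of dimension $d$ stands for $d$ events running at the same time. Petri nets and event structures can be translated into them \cite{Glabbeek}. Their languages consist of interval pomsets with interfaces, or ipomsets \cite{Lang}, and the regular ones have been characterised by rational expressions \cite{Kleene}, by logic \cite{BET} and by finite categories \cite{ELZ}.

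Fahrenberg and Ziemia\'nski \cite{FZ} proved that a language is regular precisely when it has finitely many prefix quotients. For words, the Myhill-Nerode theorem says more: the quotients are the states of an automaton, so their number bounds its size. This fails for HDAs, because a cell has to determine all of its faces. In the HDA $\MN(L)$ of \cite{FZ}, a cell of dimension $d$ records up to $2^d$ quotients. For $n$ quotients and fixed width $d$, that proof yields $O(n^{2^d})$ cells, and we show in Example~\ref{ex:MN} that $\MN(L)$ can have $\Omega(n^{2^{d-1}})$ essential cells. We are not aware of a better bound in later work. The construction in \cite{ELZ} relies on that of \cite{FZ}. The direct translation into HDAs of automata over starters and terminators \cite{Presenting} may enlarge the language. The determinisation theorem of \cite{Variants} concerns partial HDAs, in which faces may be missing.

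Our first contribution is a construction with at most
\[
  2\,(12d^2)^d\; n\,\min(n,\sigma^d)
\]
cells, where $\sigma$ is the size of the alphabet. The exponent of $n$ thus drops from $2^d$ to $1$, or to $2$ if the alphabet is unrestricted. The idea is that the faces of a cell need not record what would have happened had some long-running event never been started. It suffices to let every face inherit the quotient of a recent moment of the computation. A cell is then determined by one quotient and at most $2d$ steps.

Our second contribution is that this bound is optimal. For fixed $d$, the order $n\min(n,\sigma^d)$ is attained for all $n$ and $\sigma$. For every $d$ and $\sigma$ and all large $n$, some language needs $\frac12(d^2\sigma/134)^d\,n$ cells. So the number of cells per quotient is $\Theta(d^2\sigma)^d$ in the worst case, even over one letter. The lower bounds hold for arbitrary non-deterministic HDAs and use languages without interfaces. They rest on an entropy refinement of the fooling set method \cite{Birget}. The closest earlier result is one-dimensional: Hromkovi\v{c} and Schnitger \cite{HS} force quadratically many transitions in finite automata over large alphabets.

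Thirdly, a variant of the construction gives $2^{O(d)}n^{O(\log\log d)}$ cells over any alphabet. This removes the factor $d^{2d}$ for small $n$, and its exponent is optimal up to a constant when $\log n\le d/\log\log d$. For intermediate $n$ a factor of at most $O(\log\log d)$ in the exponent remains undetermined.

\medskip
Sections~\ref{se:ipomsets} and~\ref{se:hda} recall ipomsets and HDAs. Section~\ref{se:mn} states our theorem and proves the upper bounds, and Section~\ref{se:lower} proves the lower bounds. Logarithms are to base $2$.

\section{Pomsets with interfaces}
\label{se:ipomsets}

We follow \cite{FZ}, with the equivalent form of event order used in \cite{BET}. Let $\Sigma$ be an alphabet with $\sigma\ge1$ letters. An \emph{ipomset} $P$ is a finite set of $\Sigma$-labelled \emph{events} together with
\begin{itemize}
\item an interval order $<$, called \emph{precedence};
\item an acyclic relation $\evord$, called \emph{event order}, which relates exactly the pairs of \emph{concurrent} (distinct and $<$-incomparable) events;
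\item a \emph{source interface} $S_P$ of $<$-minimal events and a \emph{target interface} $T_P$ of $<$-maximal events.
\end{itemize}
Isomorphisms of ipomsets are unique, and we identify isomorphic ipomsets. A \emph{pomset} is an ipomset with empty interfaces. A \emph{conclist} is a finite labelled totally ordered set, in effect a word over $\Sigma$. Every antichain of an ipomset is a conclist under $\evord$. The \emph{width} of $P$ is the largest size of an antichain.

We write $P\subsu Q$, and call $P$ a \emph{refinement} of $Q$, if their events can be identified so that labels and interfaces agree, ${<_Q}\subseteq{<_P}$ and ${\evord_P}\subseteq{\evord_Q}$. If $T_P=S_Q$ as conclists, the \emph{gluing} $PQ$ is obtained by identifying these interfaces and letting all events of $P-T_P$ precede all events of $Q-S_Q$. Its interfaces are $S_P$ and $T_Q$. Gluing is associative and monotone for $\subsu$.

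A \emph{language} is a set of ipomsets closed under refinement, and $\cl(Y)$ denotes the least language containing $Y$. The width of a language is the supremum of the widths of its elements. The \emph{prefix quotient} of $L$ by $P$ is the language $P\lquo L=\{R\mid PR\in L\}$. If it is non-empty, it determines the conclist $T_P$, which we call its \emph{type}. The \emph{index} of $L$ is the number of its non-empty prefix quotients.

For a conclist $U$ and $A\subseteq U$, the \emph{starter} $\up A$ and the \emph{terminator} $\dn A$ are the ipomsets on $U$ with empty precedence and interfaces $(U-A,U)$ and $(U,U-A)$, respectively. The conclist $U$ will be clear from the context. For $A=\emptyset$ both equal the identity $\id_U$. For disjoint subsets $A$, $B$ of a conclist,
\begin{equation}
\label{eq:swap}
  \up A\up B=\up{A\cup B},\qquad
  \dn A\dn B=\dn{A\cup B},\qquad
  \dn B\up A\subsu\up A\dn B.
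\end{equation}

If $A=\{e\}$, we call $\up e$ a \emph{start} and $\dn e$ a \emph{termination}. Both are \emph{steps}, and the \emph{position} of the step is the rank of $e$ in $U$. Every ipomset has a \emph{dense decomposition} $P=P_1\dotsm P_m$ into steps \cite{Closure}, with $m=0$ for identities. For a \emph{time} $t\in[0,m]$, let $U_t\subseteq P$ be the target interface of $P_1\dotsm P_t$, with $U_0=S_P$. An event $e$ belongs to $U_t$ for all $t$ in an integer interval $[\first(e),\last(e)]$, and for no other $t$. We have $e<e'$ if and only if $\last(e)<\first(e')$. Hence every $U_t$ is an antichain, and every antichain is contained in some $U_t$.

\section{Higher-dimensional automata and their languages}
\label{se:hda}

An \emph{HDA} $X$ is a set of \emph{cells}, each cell $x$ having a conclist $\ev(x)$ as its \emph{type}, with distinguished \emph{start} and \emph{accept} cells. For every cell $x$ of type $U$ and every $A\subseteq U$ there are a \emph{lower face} $\delta^0_A x$ and an \emph{upper face} $\delta^1_A x$ of type $U-A$. The maps $\delta^\nu_\emptyset$ are identities, and for disjoint $A$ and $B$,
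\[
  \delta^\nu_A\delta^\nu_B=\delta^\nu_{A\cup B},\qquad
  \delta^0_A\delta^1_B=\delta^1_B\delta^0_A.
\]
A cell of type $U$ thus has at most $3^{|U|}$ faces $\delta^0_C\delta^1_Dx$, itself included. Cells of empty type are \emph{vertices}.

A \emph{path} is a sequence of \emph{upsteps} from $\delta^0_Ax$ to $x$, labelled $\up A$, and \emph{downsteps} from $x$ to $\delta^1_Ax$, labelled $\dn A$. The label of a path is the gluing of these labels, or an identity if the path is constant. A path is \emph{accepting} if it leads from a start cell to an accept cell. The labels of accepting paths form a language $\Lang(X)$, and we say that $X$ \emph{recognises} it. We let $\size(L)$ be the least number of cells of an HDA recognising $L$, and call $L$ \emph{regular} if this number is finite.

We need one fact about paths.

\begin{lemma}[{\cite[Lemma~4.13]{FZ}}]
\label{le:divide}
If an HDA has a path from $x$ to $y$ labelled $PQ$, then it has a cell $z$, a path from $x$ to $z$ labelled $P$, and a path from $z$ to $y$ labelled $Q$.
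\end{lemma}

\section{Quantitative Myhill-Nerode theorem}
\label{se:mn}

Let $\Phi(n,d,\sigma)$ be the supremum of $\size(L)$ over all languages $L$ over $\sigma$ letters which have index at most $n$ and width at most $d$. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $n,d,\sigma\ge1$.
\begin{itemize}
\item[\rm(a)] $\Phi(n,d,\sigma)\le 2\,(12d^2)^d\,n\min(n,\sigma^d)$.
\item[\rm(b)] $\Phi(n,d,\sigma)\ge \frac12\,(54d)^{-d}\,n\min(n,\sigma^d)$.
\item[\rm(c)] If $n\ge2(126\,d^6\sigma^7)^d$, then $\Phi(n,d,\sigma)\ge\frac12\,(d^2\sigma/134)^d\,n$.
\item[\rm(d)] If $d,\sigma\ge2$, then $2^{\lfloor d/2\rfloor}\le\Phi(n,d,\sigma)\le2^{O(d)}\,n^{2\log\log d+11}$, with an absolute implied constant.
\end{itemize}
\end{theorem}

A language of finite index has finite width, because every antichain of one of its elements is contained in the type of a non-empty quotient. So (a) includes the harder implication of the theorem of \cite{FZ}, and our proof does not use that theorem. By reversal, the same bounds hold for suffix quotients.

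In this section we prove (a) and (d). Fix a language $L$ of index at most $n$ and width at most $d$.

\subsection{HDA construction}

We first define a large HDA in which every accepting path is labelled by an element of $L$, in the spirit of the universal automaton of a word language \cite{LS}. We will then select a small part of it. A \emph{face} of a conclist $U$ is a pair $(C,D)$ of disjoint subsets of $U$.

\begin{definition}
A \emph{table} $x$ of type $U$ assigns to each face $(C,D)$ of $U$ a language $x(C,D)$ of ipomsets with source interface $U-C-D$, such that for all pairwise disjoint $A,C,D\subseteq U$,
\begin{align}
  \up A\,x(C,D)&\subseteq x(C\cup A,D),\tag{T1}\\
  \dn A\,x(C,D\cup A)&\subseteq x(C,D).\tag{T2}
\end{align}
Here $\up A$ and $\dn A$ are taken on $U-C-D$ and are glued to each element of the language.
\end{definition}

Let $\Tab(L)$ be the HDA whose cells are all tables, with faces
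\[
  (\delta^0_Ax)(C,D)=x(C\cup A,D),\qquad
  (\delta^1_Ax)(C,D)=x(C,D\cup A).
\]
These are tables, and the identities for faces are immediate. A table $x$ of type $U$ is a start cell if $x(\emptyset,\emptyset)\subseteq L$, and an accept cell if $\id_U\in x(\emptyset,\emptyset)$.

\begin{lemma}
\label{le:sound}
$\Lang(\Tab(L))\subseteq L$.
\end{lemma}

\begin{proof}
The label of any path from a cell $x$ to an accept cell belongs to $x(\emptyset,\emptyset)$. For constant paths this is the definition of accept cells. It is preserved when an upstep or a downstep is put in front of the path, by (T1) and (T2) with $C=D=\emptyset$. If $x$ is a start cell, the label is therefore in $L$.
\end{proof}

\subsection{Paths in $\Tab(L)$}

Fix $P\in L$ and a dense decomposition $P=P_1\dotsm P_m$. Put $K_t=(P_1\dotsm P_t)\lquo L$, where the empty product is $\id_{U_0}$. This is a non-empty quotient of type $U_t$, and $K_{t+1}=P_{t+1}\lquo K_t$.

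For a time $t$ and a face $(C,D)$ of $U_t$, define the \emph{configuration} $z^t_{C,D}\colon P\to\{0,*,1\}$ by
\[
  z^t_{C,D}(e)=
  \begin{cases}
    0&\text{if $e\in C$ or $t<\first(e)$},\\
    1&\text{if $e\in D$ or $\last(e)<t$},\\
    *&\text{otherwise}.
  \end{cases}
\]
Configurations are cells of the track object of $P$ \cite{Lang}. One configuration $z$ may occur at several times. The set of these times is the interval
\[
  I(z)=\bigl[\,\max\{\first(e)\mid z(e)\ne0\},\ \min\{\last(e)\mid z(e)\ne1\}\,\bigr],
\]
where throughout $\max\emptyset=0$ and $\min\emptyset=m$. Each $t\in I(z)$ determines the face $(C,D)$ with $z=z^t_{C,D}$, and we put
\[
  \Lambda_t(z)=\cl\{\up C R\mid \dn D R\in K_t\}.
\]
Here $\dn D$ is taken on $U_t$ and $\up C$ on $U_t-D$. In words, $\Lambda_t(z)$ consists of the continuations which would be allowed if the events in $C$ were already running.

\begin{example}
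Let $P=\up a\up b\dn a\up c\dn b\dn c$, and let $z(a)=1$ and $z(b)=z(c)=0$. Then $I(z)=[1,4]$, and $z$ is the face $(\emptyset,\{a\})$ of $U_1$, the face $(\{b\},\{a\})$ of $U_2$, the face $(\{b\},\emptyset)$ of $U_3$ and the face $(\{b,c\},\emptyset)$ of $U_4$. The four corresponding cells of a path share a vertex, so they must agree on one language for $z$.
\end{example}

\begin{lemma}
\label{le:lambda}
\begin{enumerate}
\item For every $t$, the map $(C,D)\mapsto\Lambda_t(z^t_{C,D})$ is a table.
\item If $t\le t'$ both belong to $I(z)$, then $\Lambda_{t'}(z)\subseteq\Lambda_t(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since gluing is monotone, it suffices to check each inclusion on the generators $\up CR$.

1. Condition (T1) follows from $\up A\up CR=\up{A\cup C}R$. For (T2), suppose that $\dn{D\cup A}R\in K_t$. Then $\dn D(\dn AR)\in K_t$, so $\up C\dn AR\in\Lambda_t(z^t_{C,D})$. By \eqref{eq:swap}, $\dn A\up CR$ is a refinement of this ipomset.

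2. We may assume that $t'=t+1$. If $P_{t+1}=\dn e$, then $z(e)=1$ and $z=z^t_{C,D\cup\{e\}}=z^{t+1}_{C,D}$ for some $C,D$. As $\dn DR\in K_{t+1}$ is equivalent to $\dn{D\cup\{e\}}R\in K_t$, the two languages are equal.

If $P_{t+1}=\up e$, then $z(e)=0$ and $z=z^t_{C,D}=z^{t+1}_{C\cup\{e\},D}$ for some $C,D$. Let $\dn DR\in K_{t+1}$. Then $\up e\dn DR\in K_t$, hence $\dn D\up eR\in K_t$ by \eqref{eq:swap}. Thus $\up{C\cup\{e\}}R=\up C(\up eR)\in\Lambda_t(z)$.
\end{proof}

We now choose one time for each configuration. A \emph{selector} assigns to each non-empty interval $I\subseteq[0,m]$ a time $c(I)\in I$, in such a way that $c(I)\le c(I')$ whenever $\min I\le\min I'$ and $\max I\le\max I'$. Given a selector, define for each time $i$ and each face $(C,D)$ of $U_i$
\begin{equation}
\label{eq:xi}
  x_i(C,D)=\Lambda_{c(I(z))}(z),\qquad\text{where } z=z^i_{C,D}.
\end{equation}

\begin{proposition}
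\label{pr:path}
The $x_i$ are tables, and $x_0,\dots,x_m$ form an accepting path in $\Tab(L)$ labelled $P$.
\end{proposition}

\begin{proof}
For (T1), let $z=z^i_{C\cup A,D}$ and $z'=z^i_{C,D}$, and let $t=c(I(z))$ and $t'=c(I(z'))$. The interval $I(z')$ is a final segment of $I(z)$. So $t\le t'$, and both lie in $I(z)$. By Lemma~\ref{le:lambda},
\[
  \up A\,\Lambda_{t'}(z')\subseteq\Lambda_{t'}(z)\subseteq\Lambda_t(z).
\]
For (T2), let $z=z^i_{C,D}$ and $z'=z^i_{C,D\cup A}$, and define $t,t'$ as before. Now $I(z)$ is an initial segment of $I(z')$. So $t\le t'$, both lie in $I(z')$, and
\[
  \dn A\,\Lambda_{t'}(z')\subseteq\dn A\,\Lambda_t(z')\subseteq\Lambda_t(z).
\]

The right-hand side of \eqref{eq:xi} depends only on $z$. If $P_{i+1}=\up e$, then $z^{i+1}_{C\cup\{e\},D}=z^i_{C,D}$ for all faces $(C,D)$ of $U_i$, hence $\delta^0_ex_{i+1}=x_i$. If $P_{i+1}=\dn e$, then $z^i_{C,D\cup\{e\}}=z^{i+1}_{C,D}$ for all faces $(C,D)$ of $U_{i+1}$, hence $\delta^1_ex_i=x_{i+1}$. So we have a path labelled $P$.

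Finally, Lemma~\ref{le:lambda}.2 gives $x_0(\emptyset,\emptyset)\subseteq\Lambda_0(z^0_{\emptyset,\emptyset})=K_0\subseteq L$ and $x_m(\emptyset,\emptyset)\supseteq\Lambda_m(z^m_{\emptyset,\emptyset})=K_m\ni\id_{U_m}$. Thus the path is accepting.
\end{proof}

Choose a dense decomposition and a selector for every $P\in L$. The faces of all resulting tables $x_i$ form a sub-HDA of $\Tab(L)$, which recognises $L$ by Lemma~\ref{le:sound} and Proposition~\ref{pr:path}. Hence
\begin{equation}
\label{eq:count}
  \size(L)\le3^d\cdot(\text{number of distinct tables }x_i).
\end{equation}

\subsection{Counting tables}

The table $x_i$ depends only on a short stretch of the decomposition around $i$. Put
\[
  i^-=\max\{\first(e)\mid\last(e)<i\},\qquad
  i^+=\min\{\last(e)\mid\first(e)>i\}.
\]
For $t\in[i^-,i^+]$, the \emph{view} of $t$ consists of the sign of $t-i$, the quotient $K_t$, the set of positions of $U_t-U_i$ in $U_t$, and the set of positions of $U_i-U_t$ in $U_i$.

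\begin{lemma}
\label{le:window}
Let $z=z^i_{C,D}$.
\begin{enumerate}
\item We have $i\in I(z)\subseteq[i^-,i^+]$.
\item No event is both started and terminated between times $i^-$ and $i$, nor between $i$ and $i^+$. Each of these two stretches has at most $d$ starts and at most $d$ terminations.
\item Given the conclist $U_i$ and its face $(C,D)$, the view of $t\in[i^-,i^+]$ determines whether $t\in I(z)$ and, if so, the language $\Lambda_t(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Events with $\last(e)<i$ have $z(e)=1$, and those with $\first(e)>i$ have $z(e)=0$. Now use the formula for $I(z)$.

2. An event terminated by time $i$ has $\first(e)\le i^-$, and an event started after time $i$ has $\last(e)\ge i^+$. So the events started in either stretch are active at its end, and those terminated are active at its beginning. All sets $U_t$ have at most $d$ elements.

3. Let $t\le i$. By 2., the events started between $t$ and $i$ are exactly those in $U_i-U_t$. Hence $t\in I(z)$ if and only if $U_i-U_t\subseteq C$. In that case $z=z^t_{C',D'}$ with $C'=C\cap U_t$ and $D'=D\cup(U_t-U_i)$. The view determines the conclist $U_t$ as the type of $K_t$. It also determines how $U_t\cap U_i$ sits in $U_t$ and in $U_i$, since both carry the same event order. So it determines $(C',D')$ and $\Lambda_t(z)$. The case $t\ge i$ is the same with the roles of $C$ and $D$ exchanged.
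\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Use the selector $c(I)=\min I$. By Lemma~\ref{le:window}, $x_i$ is determined by the views of the times in $[i^-,i]$. These are determined by $K_{i^-}$ and the steps between $i^-$ and $i$.

There are at most $n$ choices for $K_{i^-}$. There are at most $2d$ steps, which gives fewer than $2\cdot4^d$ patterns of starts and terminations and at most $d^{2d}$ choices of positions. It remains to label the started events, of which there are at most $d$. This can be done in at most $\sigma^d$ ways. Alternatively, all these events belong to $U_i$, which is the type of one of at most $n$ quotients. So there are at most $2(4d^2)^d\,n\min(n,\sigma^d)$ tables, and \eqref{eq:count} gives the claim.
\end{proof}

\subsection{Languages of small index}

For small $n$ it is cheaper to record a few quotients than all the steps between them. We use a dyadic selector, a familiar device from divide-and-conquer constructions of small automata such as \cite{HSW}.

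\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
For the lower bound, let $U$ be the conclist $(ab)^{\lfloor d/2\rfloor}$. The language $\{\id_U\}$ has index $1$. An HDA recognising it has a cell of type $U$, and every word of length $\lfloor d/2\rfloor$ over $\{a,b\}$ is the type of one of its faces.

For the upper bound, let $c(I)$ be the unique element of $I$ of greatest $2$-adic valuation, where $0$ has infinite valuation. This is a selector. Indeed, if $\min I\le\min I'$ and $\max I\le\max I'$ but $c(I)>c(I')$, then both selected times lie in $I\cap I'$, contradicting uniqueness.

Let $r$ satisfy $4d<2^r\le8d$. Call $t\in[i^-,i^+]$ a \emph{checkpoint of scale} $k\in[0,r]$ if $t$ equals $2^k\lfloor i/2^k\rfloor$ or $2^k\lceil i/2^k\rceil$. Let $z=z^i_{C,D}$ and $t=c(I(z))$, and let $k$ be the minimum of $r$ and the valuation of $t$. By Lemma~\ref{le:window}, $I(z)$ has at most $4d+1\le2^r$ elements. Hence $t$ is the only multiple of $2^k$ in $I(z)$. Since $i\in I(z)$, it follows that $t$ is a checkpoint, namely the one of largest scale in $I(z)$.

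Thus $x_i$ is determined by the three numbers $i\bmod2^r$, $i-i^-$ and $i^+-i$, which allow $O(d^3)$ choices, and by the views of the checkpoints. Note that $i$ itself is a checkpoint, so its view supplies $U_i$.

Consider first the sets of positions in these views. Scale $k$ contributes at most four subsets of $\{1,\dots,d\}$, each of size at most $2^k$. There are at most $(\mathrm{e}d/2^k)^{2^k}$ such subsets if $2^k\le d$, and at most $2^d$ for each of the at most three remaining scales. As $\sum_{2^k\le d}2^k\log(\mathrm{e}d/2^k)=O(d)$, there are $2^{O(d)}$ choices in total.

Now consider the quotients. Let $\rho=\lceil d/\log d\rceil$ and $[s,s']=[i^-,i^+]\cap[i-\rho,i+\rho]$. Every event started between $s$ and $s'$ belongs to $U_i$ or to $U_{s'}$, by Lemma~\ref{le:window}.2. So all $K_t$ with $t\in[s,s']$ are determined by $K_s$, the conclists $U_i$ and $U_{s'}$, and the kinds and positions of at most $2\rho$ steps. This allows at most $n^3(2d)^{2\rho}=2^{O(d)}n^3$ choices. The other checkpoints have scales $k$ with $\rho<2^k\le8d$. There are at most $\log\log d+4$ such scales, and each contributes at most $n^2$ choices. We conclude with \eqref{eq:count}.
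\end{proof}

We end this section by comparing our construction with the HDA $\MN(L)$ of \cite[Section~5]{FZ}. There, every ipomset $P$ with $P\lquo L\ne\emptyset$ defines an essential cell, that is, a cell on an accepting path. This cell determines $(P-C)\lquo L$ for all $C\subseteq T_P-S_P$.

\begin{example}
\label{ex:MN}
Fix $d$, and let $E=\{1,\dots,d-1\}$ and $\Sigma=E\sqcup2^E$. Call an event labelled $A\in2^E$ \emph{counted} if it is concurrent with all events whose labels are elements of $A$. Let $L_m$ consist of the pomsets in which every letter of $E$ occurs once, the remaining events form a chain, and at most $m$ events are counted. This is a language of width at most $d$. A non-empty quotient is determined by the number of counted events already terminated and by a bounded amount of information about the letters of $E$ and the active events. So the index is $O(m)$.

For a word $w$ over $2^E$ of length at most $m$, let $P_w$ consist of $w$ running concurrently with $d-1$ target events labelled by $E$. For $C\subseteq E$, continue $P_w-C$ by terminating its active events and then executing the letters of $C$ and $j$ letters $\emptyset$ in sequence. The result is in $L_m$ if and only if $j+\sum_{A\cap C=\emptyset}|w|_A\le m$, where $|w|_A$ counts the occurrences of $A$. So the cell of $P_w$ determines all these sums and, by M\"obius inversion, all numbers $|w|_A$. Hence $\MN(L_m)$ has at least $\binom{m+2^{d-1}}{2^{d-1}}=\Omega(m^{2^{d-1}})$ essential cells, while $\size(L_m)=O(m)$ by Theorem~\ref{th:main}(a).
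\end{example}

\section{Lower bounds}
\label{se:lower}

We now prove parts (b) and (c) of Theorem~\ref{th:main}. An ordinary fooling set, which compares prefixes and suffixes meeting in one cell, cannot be larger than the index. To go further we use that a cell also determines its lowest and its highest vertex.

\subsection{Fooling graphs}

Consider a finite directed graph on a non-empty set $Q$, with loops allowed but without parallel edges, in which all in-degrees and out-degrees equal $\Delta\ge1$. Suppose that we are given
\begin{itemize}
\item for each $q\in Q$, a conclist $U_q$, an ipomset $G_q$ with target interface $U_q$, and an ipomset $H_q$ with source interface $U_q$;
\item for each edge $p\to q$, an ipomset $M_{pq}$ which is the disjoint union of its source interface $U_p$ and its target interface $U_q$.
\end{itemize}
For a walk $q_0\to\dots\to q_k$ with $k\ge0$, we call $G_{q_0}M_{q_0q_1}\dotsm M_{q_{k-1}q_k}$ a \emph{$q_k$-prefix} and $M_{q_0q_1}\dotsm M_{q_{k-1}q_k}H_{q_k}$ a \emph{$q_0$-suffix}. Given a language $L$, write $p\bowtie q$ if $G\,\dn{U_p}\up{U_q}\,H\in L$ for some $p$-prefix $G$ and some $q$-suffix $H$.

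\begin{definition}
These data form a \emph{$\kappa$-fooling graph} for $L$ if the following hold.
\begin{itemize}
\item[(F1)] If $G$ is a $p$-prefix, $H$ is a $q$-suffix and $U_p=U_q$, then $GH\in L$ if and only if $p=q$.
\item[(F2)] If $A,B\subseteq Q$ and $p\bowtie q$ for all $p\in A$ and $q\in B$, then there are $\alpha,\beta\ge1$ with $\alpha\beta\le\kappa$ such that every $q\in B$ has at most $\alpha$ in-neighbours in $A$ and every $p\in A$ has at most $\beta$ out-neighbours in $B$.
\end{itemize}
\end{definition}

For $\kappa\ge1$, condition (F2) is vacuous when $A$ or $B$ is empty.

\begin{proposition}
\label{pr:fool}
If $L$ has a $\kappa$-fooling graph, then $\size(L)\ge|Q|\,\Delta^2/\kappa$.
\end{proposition}

\begin{proof}
Let $X$ be a finite HDA recognising $L$. For a vertex $v$ of $X$, let $A(v)$ be the set of all $p$ such that some path from a start cell to $v$ is labelled $G\dn{U_p}$ for a $p$-prefix $G$. Dually, let $B(v)$ be the set of all $q$ such that some path from $v$ to an accept cell is labelled $\up{U_q}H$ for a $q$-suffix $H$. Concatenating paths shows that (F2) applies to $A(v)$ and $B(v)$. Let $\alpha(v)$ and $\beta(v)$ be the resulting numbers.

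Fix $k\ge2$. For every walk $q_0\to\dots\to q_k$, the ipomset $G_{q_0}M_{q_0q_1}\dotsm M_{q_{k-1}q_k}H_{q_k}$ is in $L$ by (F1). Using Lemma~\ref{le:divide}, choose an accepting path which consists of segments labelled by these factors. Let $x_0,\dots,x_k$ be the cells where consecutive segments meet. Then $x_j$ is reached by a $q_j$-prefix and left by a $q_j$-suffix. By (F1), no cell has this property for two different elements of $Q$. So the cell $x_j$ determines $q_j$.

Consider the segment from $x_{j-1}$ to $x_j$. It terminates only source events of its label and starts only target events. For a cell $x$ on this segment, with active source events $S$ and active target events $T$, the vertex $\delta^1_S\delta^0_Tx$ is unchanged by each upstep and downstep of the segment. Therefore
\[
  v_j:=\delta^1_{U_{q_{j-1}}}x_{j-1}=\delta^0_{U_{q_j}}x_j,
\]
and we have $q_{j-1}\in A(v_j)$ and $q_j\in B(v_j)$.

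Now choose the walk uniformly at random. For $0<j<k$, the triple $(q_{j-1},q_j,q_{j+1})$ is uniformly distributed over $|Q|\Delta^2$ values, because all degrees equal $\Delta$. The cell $x_j$ determines $q_j$, $v_j$ and $v_{j+1}$. Given $x_j$, there are thus at most $\alpha(v_j)$ possibilities for $q_{j-1}$ and at most $\beta(v_{j+1})$ for $q_{j+1}$. The Shannon entropy of the triple is at most the entropy of $x_j$ plus its conditional entropy given $x_j$, so
\[
  \log(|Q|\Delta^2)\le\log|X|+\mathbb{E}\log\alpha(v_j)+\mathbb{E}\log\beta(v_{j+1}).
\]
Sum over $0<j<k$. Since $\alpha(v),\beta(v)\ge1$ and $\alpha(v)\beta(v)\le\kappa$, we obtain
\[
  (k-1)\log\bigl(|Q|\Delta^2/|X|\bigr)\le k\log\kappa.
\]
The claim follows as $k\to\infty$.
\end{proof}

\subsection{Dependence on the index and the alphabet}

Our first example uses the standard fact that the inner product modulo $2$ is constant only on small rectangles \cite{KN}.

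\begin{proposition}
\label{pr:tracks}
Let $d,k,m\ge1$ and $s=2^k-1$. There is a language over $ds$ letters with width at most $d$, index at most $m(3s)^d$, and size at least $m(s^2/2)^d$.
\end{proposition}

\begin{proof}
Let $V=\mathbb{F}_2^k-\{0\}$. A letter is a pair of a \emph{track} in $\{1,\dots,d\}$ and a \emph{value} in $V$. Let $L$ consist of the pomsets in which
\begin{itemize}
\item the events of each track form a chain, in which consecutive values $v,v'$ satisfy $v\cdot v'=1$;
\item concurrent events are ordered by $\evord$ according to their tracks;
\item the number of events on track $1$ is divisible by $m$.
\end{itemize}
These conditions are preserved by refinement and bound the width by $d$. A non-empty quotient $P\lquo L$ is determined by the number of events of $P$ on track $1$ modulo $m$ and by the status of each track. A track is either unused, or its last event has one of $s$ values and is active or terminated. So the index is at most $m(2s+1)^d\le m(3s)^d$.

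Let $Q=\mathbb{Z}_m\times V^d$, with an edge $(r,u)\to(r+1,u')$ whenever $u_i\cdot u_i'=1$ for all $i$. Then $\Delta=2^{(k-1)d}$. For $q=(r,u)$ let $U_q$ be the conclist $(1,u_1)\dotsm(d,u_d)$, and let $M_{pq}=\dn{U_p}\up{U_q}$. Choose $w$ with $w\cdot u_1=1$. Let $G_q$ be a word on track $1$ of length congruent to $r-1$ modulo $m$, whose values alternate between $u_1$ and $w$ and end in $w$, followed by $\up{U_q}$. Let $H_q$ be $\dn{U_q}$ followed by such a word of length congruent to $-r$ which begins with $w$. Then (F1) holds, and $p\bowtie q$ holds exactly when $p\to q$ is an edge.

Let $A$ and $B$ be non-empty sets as in (F2). The coordinate $r$ is constant on each of them. Let $A_i,B_i\subseteq V$ be their projections to track $i$, and let $B_i$ span a space $W$ of dimension $j$. Then $A_i$ lies in a coset of $W^\perp$, and $B_i$ lies in an affine hyperplane of $W$. Hence $|A_i||B_i|\le2^{k-j}2^{j-1}=2^{k-1}$, and so $|A||B|\le\Delta$. Thus (F2) holds with $\alpha=|A|$, $\beta=|B|$ and $\kappa=\Delta$. Proposition~\ref{pr:fool} gives $\size(L)\ge ms^d\,2^{(k-1)d}\ge m(s^2/2)^d$.
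\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Put $y=\min(\sigma/d,\,n^{1/d}/3)$, so that $y^d\ge(3d)^{-d}\min(n,\sigma^d)$. It suffices to show that $\Phi(n,d,\sigma)\ge\frac n2(y/18)^d$.

If $y\ge1$, take the largest $s=2^k-1$ with $s\le y$, and let $m=\lfloor n/(3s)^d\rfloor$. Then $s\ge y/3$ and $m\ge n/(2(3s)^d)$. Proposition~\ref{pr:tracks} gives a language of index at most $n$ and size at least $\frac n2(s/6)^d\ge\frac n2(y/18)^d$.

If $y<1$, the required bound is less than $n/36$. The language consisting of the empty pomset, and Proposition~\ref{pr:tracks} with $d=k=1$, give $\Phi(n,d,\sigma)\ge\max(1,\lfloor n/3\rfloor/2)\ge n/36$.
\end{proof}

\subsection{Dependence on the width}

To obtain the factor $d^{2d}$ we store information in the positions at which events are terminated and started. Refinement destroys such information, so the language will have to tolerate erasures.

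Let $\Gamma=\{1,\dots,d\}^2\times\Sigma^2$, and let $?$ be a further symbol. Take a pomset $P$ of width at most $d$ and a dense decomposition of it. Define a word $\gamma(P)$ with one symbol for each start after the first $d$ starts. If the start is immediately preceded by a termination in a conclist of size $d$, the symbol is $(i,j,a,a')\in\Gamma$. Here $i$ and $a$ are the position and label of the terminated event, and $j$ and $a'$ are those of the started event. Otherwise the symbol is $?$.

\begin{lemma}
\label{le:erase}
The word $\gamma(P)$ does not depend on the decomposition. If $P\subsu P'$ are pomsets of width at most $d$, then $\gamma(P)$ arises from $\gamma(P')$ by replacing some letters with $?$.
\end{lemma}

\begin{proof}
Call an antichain $W$ of size $d$ \emph{full}. Every event outside $W$ either precedes or follows some element of $W$, but not both. Let the \emph{height} of $W$ be the number of events of the first kind.

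In a dense decomposition, the full antichains are exactly the sets $U_s$ of size $d$. The height $t$ of such a set is the number of terminations up to time $s$, so $s=d+2t$. In particular there is at most one full antichain of each height. The $t$-th symbol of $\gamma(P)$ is in $\Gamma$ if and only if $|U_{d+2t-2}|=|U_{d+2t}|=d$, that is, if and only if there are full antichains $W$ and $W'$ of heights $t-1$ and $t$. The symbol then records the position and label of the event of $W-W'$ in $W$, and those of the event of $W'-W$ in $W'$. This proves the first claim.

If $P\subsu P'$, then a full antichain $W$ of $P$ is a full antichain of $P'$ with the same event order. Every other event is comparable in $P'$ with an element of $W$, and that relation also holds in $P$. So $W$ has the same height in both pomsets, and the second claim follows.
\end{proof}

Identify $\Gamma$ with $\{1,\dots,g\}$, where $g=d^2\sigma^2$, and put $h(x)=2gx^2+x$. As in the Erd\H{o}s-Tur\'an construction of Sidon sets \cite{ET}, the sum $h(x)+h(x')$ determines $x+x'$ by reduction modulo $2g$, then $x^2+x'^2$, and hence the multiset $\{x,x'\}$. Let $\omega=7g^3$, so that $2h(x)<\omega$ for all $x$. Define the \emph{weight} of a word over $\Gamma$ by
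\[
  \wt(y_0y_1\dotsm y_\ell)=\sum_{k=0}^{\ell}h(y_k)\,\omega^{k\bmod d}.
\]
Fix a prime $N\ge\omega^d$. We call the words in $\Gamma^d$ \emph{blocks}. Adding the weights of two blocks causes no carries in base $\omega$ and gives a sum below $N$. So the weights of blocks are non-zero and distinct modulo $N$, and for blocks $y,y',\bar y,\bar y'$,
\begin{equation}
\label{eq:sidon}
  \wt(y)+\wt(y')\equiv\wt(\bar y)+\wt(\bar y')\pmod N
  \quad\Longrightarrow\quad
  \{y_k,y_k'\}=\{\bar y_k,\bar y_k'\}\text{ for all }k,
\end{equation}
where the equalities are between multisets.

Let $L_N$ consist of the pomsets $P$ of width at most $d$ for which at least one of the following holds:
\begin{itemize}
\item $\gamma(P)$ contains $?$ in two places which are congruent modulo $d$;
\item the symbols $?$ in $\gamma(P)$, if any, can be replaced by letters so that the weight becomes divisible by $N$.
\end{itemize}
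Both conditions are preserved when letters are replaced with $?$. So $L_N$ is a language by Lemma~\ref{le:erase}.

\begin{lemma}
\label{le:index}
The index of $L_N$ is at most $N(18\sigma)^d$.
\end{lemma}

\begin{proof}
Let $G\lquo L_N\ne\emptyset$. Then $G$ has empty source interface and width at most $d$. Fix a dense decomposition of $G$ and form its word over $\Gamma\cup\{?\}$ as above. Whether $GR\in L_N$ depends only on $R$ and the following data.
\begin{itemize}
\item If the last step of $G$ is a termination in a conclist of size $d$, that conclist and the position of the step; otherwise the conclist $T_G$. This gives at most $(2d+1)\sigma^d$ values.
\item The number of starts if it is less than $d$, and its residue modulo $d$ otherwise. This gives $2d$ values.
\item The total weight of the letters in the word, modulo $N$.
\item The set of residues modulo $d$ of the places holding $?$, or the fact that a residue has occurred twice. This gives $2^d+1$ values.
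\end{itemize}
Finally, $(2d+1)\cdot2d\cdot(2^d+1)\le3^d\cdot2^d\cdot3^d=18^d$.
\end{proof}

\begin{proposition}
\label{pr:rounds}
$\size(L_N)\ge N(d!)^2\sigma^{2d}$.
\end{proposition}

\begin{proof}
A \emph{round} is a sequence of $2d$ steps, alternately terminations and starts, which begins in a conclist of size $d$ and terminates all events of that conclist. Its gluing is the disjoint union of its two interfaces. Its $d$ pairs of steps define a block $y$, with letters $y_k=(i_k,j_k,a_k,a_k')$ as in the definition of $\gamma$. A round is determined by its block. It is also determined by its source interface and the triples $(i_k,j_k,a_k')$, or by its target interface and the triples $(i_k,j_k,a_k)$.

A round with a given source is specified by an order in which to terminate the source events and by a position and a label for each new event. So there are
\[
  \Delta=d!\,(d\sigma)^d
\]
such rounds. The reverse of a round is a round, so there are also $\Delta$ rounds with a given target.

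Let $Q=\mathbb{Z}_N\times\Sigma^d$, and put $r_q=r$ and $U_q=u$ for $q=(r,u)$. Each round from $u$ to $u'$ with block $y$ gives edges $(r,u)\to(r+\wt(y),u')$ for all $r$, and the ipomset $M_{pq}$ of such an edge is the gluing of the round. There are no parallel edges, since the weight determines the block. All degrees equal $\Delta$.

Fix a conclist $u_0$ of size $d$. There is a round between any two conclists of size $d$. A round from $u_0$ to itself has non-zero weight modulo the prime $N$, so repeating it produces every residue. We may therefore let $G_q$ be $\up{u_0}$ followed by rounds which end in $U_q$ and have total weight $r_q$ modulo $N$. Likewise, let $H_q$ consist of rounds which begin in $U_q$ and have total weight $-r_q$, followed by the termination of all events. The rounds of any $q$-prefix then have total weight $r_q$, and those of any $q$-suffix have total weight $-r_q$. The word of a prefix glued to a suffix is the concatenation of their blocks. This proves (F1).

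For a $p$-prefix $G$ and a $q$-suffix $H$, the word $\gamma(G\dn{U_p}\up{U_q}H)$ consists of the blocks of $G$, then $d$ further symbols, then the blocks of $H$. No two symbols $?$ are in congruent places. Hence $p\bowtie q$ implies that
\[
  r_q-r_p\equiv\wt(y(p,q))\pmod N
\]
for a unique block $y(p,q)$. If $p\to q$ is an edge, this is the block of its round.

Let $A$ and $B$ be non-empty sets as in (F2). For $p,p'\in A$ and $q,q'\in B$, equation \eqref{eq:sidon} gives
\begin{equation}
\label{eq:rect}
  \{y_k(p,q),\,y_k(p',q')\}=\{y_k(p,q'),\,y_k(p',q)\}\qquad\text{for all }k.
\end{equation}
We claim that for each $k$, the function $y_k$ on $A\times B$ is independent of its first argument or of its second. Suppose that $y_k(p,q)\ne y_k(p',q)$ for some $p,p',q$. Then \eqref{eq:rect} forces $y_k(p,q')=y_k(p,q)$ for all $q'\in B$. Applying \eqref{eq:rect} again, with any $p''\in A$ in place of $p'$, gives $y_k(p'',q')=y_k(p'',q)$. This proves the claim.

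Let $J$ be the set of those $k$ for which $y_k$ is independent of its first argument. Fix $q\in B$. An edge from $A$ to $q$ is determined by the triples $(i_k,j_k,a_k)$, and those with $k\in J$ are fixed. So $q$ has at most $\alpha=(d^2\sigma)^{d-|J|}$ in-neighbours in $A$. Now fix $p\in A$. An edge from $p$ to $B$ is determined by the triples $(i_k,j_k,a_k')$, and those with $k\notin J$ are fixed. So $p$ has at most $\beta=(d^2\sigma)^{|J|}$ out-neighbours in $B$.

Thus (F2) holds with $\kappa=(d^2\sigma)^d$, and Proposition~\ref{pr:fool} yields
\[
  \size(L_N)\ge\frac{N\sigma^d\,(d!)^2(d\sigma)^{2d}}{(d^2\sigma)^d}=N(d!)^2\sigma^{2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Let $x=n/(2(18\sigma)^d)$. The assumption on $n$ says that $x\ge(7d^6\sigma^6)^d=\omega^d$. By Bertrand's postulate there is a prime $N$ with $x<N\le2x$. The language $L_N$ has index at most $n$ by Lemma~\ref{le:index}. By Proposition~\ref{pr:rounds} and $d!\ge(d/\mathrm{e})^d$,
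\[
  \size(L_N)\ge\frac n2\cdot\frac{(d!)^2\sigma^d}{18^d}
  \ge\frac n2\Bigl(\frac{d^2\sigma}{18\,\mathrm{e}^2}\Bigr)^d
  \ge\frac n2\Bigl(\frac{d^2\sigma}{134}\Bigr)^d.\qedhere
\]
\end{proof}

\section{Conclusion and further work}

We have shown that the number $n$ of prefix quotients controls the size of an HDA almost as closely as it does for word automata. For fixed width $d$, the worst case has order exactly $n\min(n,\sigma^d)$. For large $n$, each quotient costs $\Theta(d^2\sigma)^d$ cells in the worst case. The constant hidden in this expression lies between $1/134$ and $12$, up to an overall factor of $2$, and we have not determined it.

One range of parameters is not settled. For $\sigma\ge2$ and $d\ge4$, our bounds place $\log\Phi(n,d,\sigma)$ between $\Omega(d+\log n)$ and $O(d+\log n\cdot\log\log d)$. The lower estimate has the right order when $\log n\le d/\log\log d$, by Theorem~\ref{th:main}(d), and when $\log n=\Omega(d\log d)$, by Theorem~\ref{th:main}(a). We do not know whether it always does, that is, whether $\Phi$ is bounded by a polynomial in $n$ and $2^d$.

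A related question concerns languages without interfaces. Their width is less than their index, since quotients of every type size from $0$ to the width occur. Theorem~\ref{th:main}(d) therefore gives HDAs with $2^{O(n)}$ cells. It remains open whether a bound polynomial in $n$ alone holds for them.

\end{document}
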